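\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wk}{weak$^\ast$}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Matrix Tangential Interpolation and the Size of Kernels]{Matrix Tangential Interpolation, Toeplitz Corona Problems, and the Size of Kernels}
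\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A57; Secondary 30H50, 30H80, 15A03}
\keywords{Nevanlinna--Pick interpolation, Toeplitz corona problem, projection constants, spaces of matrices of bounded rank}

\begin{abstract}
Raghupathi and Wick proved that scalar kernels decide tangential interpolation by columns over any unital \wk-closed subalgebra of $H^\infty$. We extend their theorem to functions with $q$ columns and $r\times r$ kernels, for all $1\le r\le q$. Positivity of the Pick matrices yields a solution whose norm exceeds the prescribed bound by at most the factor $\prod_{k=r+1}^q\frac{2k}{2k-1}$. This factor is best possible, even for $q\times q$ Pick problems on finite Riemann surfaces, and even when every admissible $r\times r$ kernel is tested. It is also the optimal constant in the matrix Toeplitz corona theorem.
\end{abstract}

\maketitle

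\section{Introduction}

Pick's theorem decides an interpolation problem in $H^\infty$ by means of a single scalar kernel, and the same kernel works for matrix data of every size. In a subalgebra both features can be lost. Abrahamse~\cite{Ab} used a family of kernels on a multiply connected domain, and Ball~\cite{B} treated $q\times q$ data there with kernels of size up to $q\times q$.

Raghupathi and Wick~\cite[Theorem 1.1]{RW}, building on Arveson~\cite{Ar} and McCullough~\cite{Mc}, showed that scalar kernels suffice in every unital \wk-closed subalgebra of $H^\infty$ when the unknown function is a single column. They deduced a Toeplitz corona theorem. For general matrices the scalar conditions are not sufficient: Davidson, Paulsen, Raghupathi and Singh~\cite{DPRS} proved that they fail, at some matrix size, in the algebra $\bbC+z^2H^\infty$.

The purpose of this paper is to find exactly how much can be lost when a problem with $q$ columns is tested on $r\times r$ kernels. The answer is the factor
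\[
c(q,r)=\prod_{k=r+1}^{q}\frac{2k}{2k-1},\qquad 1\le r\le q .
\]
Thus $c(q,q)=1$, $c(2,1)=4/3$, and $c(q,1)\sim\frac12\sqrt{\pi q}$.

\subsection{Notation}
Throughout, $\cA$ is a unital \wk-closed subalgebra of $H^\infty$. The space $M_{p,q}$ of $p\times q$ matrices carries the inner product $\inp XY=\tr(XY^*)$, and $M_q=M_{q,q}$. The operator, trace and Hilbert--Schmidt norms are $\norm X$, $\norm X_1$ and $\norm X_2$. Euclidean length is $|\xi|$. We write $M_{p,q}(\cA)$ for the bounded operator-valued functions with entries in $\cA$, normed by $\norm F_\infty=\sup_{z\in\bbD}\norm{F(z)}$. An index $\infty$ refers to $\ell^2$.

A function $G\in M_r(H^2)$ is \emph{outer} if $\det G$ is outer. In particular $G(x)$ is then invertible for all $x\in\bbD$. We let $\cH_G$ be the closure of $M_{1,r}(\cA)G$ in $M_{1,r}(H^2)$, and $K_G$ its $M_r$-valued reproducing kernel. For $r=1$ these are the kernels of~\cite{RW}.

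A \emph{finite Riemann surface} $R$ is the interior of a connected compact surface with nonempty analytic boundary. Composition with the covering map $\bbD\to R$ identifies $H^\infty(R)$ with a unital \wk-closed subalgebra of $H^\infty$.

\subsection{Statement of main results}
Let $x_1,\dots,x_n\in\bbD$, with repetitions allowed, let $v_1,\dots,v_n\in\ell^2$, and let $w_1,\dots,w_n\in\bbC^q$. A \emph{solution} is a function $F\in M_{\infty,q}(\cA)$ with $F(x_j)^*v_j=w_j$ for all $j$. For $\alpha>0$ put
\[
Q_G=\big[(\alpha^2\inp{v_j}{v_i}-\inp{w_j}{w_i})K_G(x_i,x_j)\big]_{i,j=1}^n .
\]

\begin{thm}\label{interp}
Let $1\le r\le q$. If there is a solution of norm at most $\alpha$, then $Q_G\ge0$ for all outer $G\in M_r(H^2)$. Conversely, if $Q_G\ge 0$ for all such $G$, then there is a solution $F$ with
\[
\norm F_\infty\le c(q,r)\,\alpha .
\]
\end{thm}

The theorem of Raghupathi and Wick is the case $q=r=1$.

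One might hope to lower the constant by using other kernels, or by keeping to classical algebras. Our second result shows that neither helps. Given finitely many points $x_j$, call a positive semidefinite block matrix $[K_{ij}]$, with $K_{ij}\in M_r$, an \emph{admissible $r\times r$ kernel} if
\[
\big[(I-F(x_i)F(x_j)^*)\otimes K_{ij}\big]\ge0\quad\text{for all }F\in M_q(\cA)\text{ with }\norm F_\infty\le1 .
\]
These are all the kernels that give a necessary condition for interpolation. They include every $[K_G(x_i,x_j)]$.

\begin{thm}\label{sharp}
Let $1\le r<q$ and $0<c<c(q,r)$. There are a finite Riemann surface $R$, distinct points $x_0,\dots,x_n\in R$, and $W_0,\dots,W_n\in M_q$ such that, for $\cA=H^\infty(R)$:
\begin{enumerate}
\item $[(I-W_iW_j^*)\otimes K_{ij}]\ge0$ for every admissible $r\times r$ kernel;
\item every $F\in M_q(\cA)$ with $F(x_j)=W_j$ for all $j$ has $\norm F_\infty>c$.
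\end{enumerate}
In particular, the constant in Theorem~\ref{interp} is best possible.
\end{thm}

Together the two theorems determine the constant in the matrix Toeplitz corona problem.

\begin{cor}\label{corona}
Let $1\le r\le q$, $\delta>0$ and $\Phi\in M_{q,\infty}(\cA)$. Let $M_{\Phi,G}:\ell^2\otimes\cH_G\to\bbC^q\otimes\cH_G$ be multiplication by $\Phi$.
\begin{enumerate}
\item If $M_{\Phi,G}M_{\Phi,G}^*\ge\delta^2I$ for all outer $G\in M_r(H^2)$, then $\Phi\Psi=I$ for some $\Psi\in M_{\infty,q}(\cA)$ with $\norm\Psi_\infty\le c(q,r)/\delta$.
\item No smaller constant can replace $c(q,r)$, even for $q\times2q$ matrices over the algebras $H^\infty(R)$ of finite Riemann surfaces.
\end{enumerate}
\end{cor}

\begin{cor}\label{single}
There is one algebra $\cA\subseteq H^\infty$ for which data as in Theorem~\ref{sharp} exist for all $r<q$ and all $c<c(q,r)$. In this algebra no family of admissible kernels of bounded size decides matrix interpolation up to a constant independent of $q$.
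\end{cor}

The paper is organized as follows. Section~\ref{tangent} gives two interpretations of the positivity conditions. Section~\ref{tracesec} proves a sharp inequality for linear maps whose values have small rank. Theorem~\ref{interp} is proved in Section~\ref{main}, where we also show that its constant is needed already for a single row. In Section~\ref{surfaces} we pass from the inequality to Riemann surfaces and prove the optimality statements.

Several earlier results border on ours. The case $r=q$ of Theorem~\ref{interp} is essentially known. For fully prescribed matrix values it is due to Ball~\cite{B} for planar domains, to Ball, Bolotnikov and ter Horst~\cite{BBH} for $\bbC+z^2H^\infty$, and to Davidson and Hamilton~\cite{DH} for general $\cA$. Hamilton and Raghupathi~\cite{HR} carried the case $q=r=1$ to complete Pick spaces. For $r=1$, applying~\cite{RW} to each column gives the factor $\sqrt q$. So the gain in the upper bound is a bounded factor, and most of the work here goes into the lower bound. Earlier studies of the matrix problem through $C^*$-envelopes~\cite{MP,DPRS} are qualitative, and we know of no previous proof that the loss is unbounded.

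The number $c(q,1)$ is the projection constant of complex $q$-dimensional Hilbert space, and our averaging argument is modeled on its computation by Gr\"unbaum and Rutovitz~\cite{Gr,Ru}. The use of Riemann surfaces to imitate several variables is in the spirit of Cole's corona counterexample; see~\cite{Ga}.

\section{The matrix tangential interpolation problem}\label{tangent}

\subsection{Reproducing kernel Hilbert spaces}
If $\ev_x:\cH_G\to\bbC^r$ is evaluation at $x$, then $K_G(x,y)=\ev_x\ev_y^*$. We regard $h\in\bbC^q\otimes\cH_G$ as a $q\times r$ matrix function with rows in $\cH_G$, so that $\norm h^2=\int_\bbT\norm{h(\zeta)}_2^2$. The subspace $M_{q,r}(\cA)G$ is dense. A matrix $F$ over $\cA$ acts by left multiplication, with norm at most $\norm F_\infty$.

\subsection{Tangential interpolation}

\begin{lemma}\label{douglas}
We have $Q_G\ge0$ if and only if for every $h\in\bbC^q\otimes\cH_G$ there is $u\in\ell^2\otimes\cH_G$ with
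\[
\norm u\le\alpha\norm h,\qquad v_j^*u(x_j)=w_j^*h(x_j)\quad(1\le j\le n).
\]
It is enough that $u$ exist for each $h\in M_{q,r}(\cA)G$.
\end{lemma}

\begin{proof}
Let $Vu=(v_j^*u(x_j))_j$ and $Wh=(w_j^*h(x_j))_j$. Then $Q_G=\alpha^2VV^*-WW^*$. If $Q_G\ge0$, Douglas's factorization lemma gives $W=VZ$ with $\norm Z\le\alpha$, and we take $u=Zh$. Conversely, if $u$ exists for a dense set of $h$, then $|\inp{Wh}{y}|\le\alpha\norm h\norm{V^*y}$ for those $h$ and all $y$. Hence $\norm{W^*y}\le\alpha\norm{V^*y}$.
\end{proof}

Taking $u=Fh$ proves the first assertion of Theorem~\ref{interp}.

The Pick problem $F(x_j)=W_j\in M_q$ is a tangential problem: repeat $x_j$ with the data $v=e_k$, $w=W_j^*e_k$ for $1\le k\le q$. In that case
\[
Q_G=[(\alpha^2I-W_iW_j^*)\otimes K_G(x_i,x_j)].
\]

\subsection{Reformulation by duality}
Fix points $x_0,\dots,x_n$ that are separated by $\cA$. For tuples $T=(T_j)$ and $W=(W_j)$ in $M_q$, write $\inp TW=\sum_j\inp{T_j}{W_j}$. Let $N(W)$ be the least norm of a function $F\in M_q(\cA)$ with $F(x_j)=W_j$ for all $j$. Let $N^*$ be the dual norm, and set
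\[
N_r(W)=\sup\{|\inp TW| : N^*(T)\le1,\ \rank T_j\le r\text{ for all }j\}.
\]
This is a seminorm dominated by $N$. It controls all admissible kernels at once.

\begin{lemma}\label{lowrank}
If $N_r(W)\le\alpha$, then $[(\alpha^2I-W_iW_j^*)\otimes K_{ij}]\ge0$ for every admissible $r\times r$ kernel.
\end{lemma}

\begin{proof}
Factor $K_{ij}=V_i^*V_j$, where $V_j$ maps $\bbC^r$ into a Hilbert space $\mathcal K$. We must show that, for all $u_j\in\bbC^q\otimes\bbC^r$,
\[
\Big\lVert\sum_j(W_j^*\otimes V_j)u_j\Big\rVert\le\alpha\beta,\qquad\text{where }\beta=\Big\lVert\sum_j(I\otimes V_j)u_j\Big\rVert .
\]
Let $h\in\bbC^q\otimes\mathcal K$ be a unit vector. Write $u_j=\sum_{l=1}^ru_{jl}\otimes e_l$ and $(I\otimes V_j^*)h=\sum_{l=1}^rh_{jl}\otimes e_l$. The matrix $T_j=\sum_lu_{jl}h_{jl}^*$ has rank at most $r$, and
\[
\inp{(X^*\otimes V_j)u_j}{h}=\inp{T_j}{X}\qquad(X\in M_q).
\]
Put $X=F(x_j)$, with $\norm F_\infty\le1$, and sum over $j$. Admissibility gives $N^*(T)\le\beta$. Hence $|\inp TW|\le\alpha\beta$. Now put $X=W_j$, sum, and take the supremum over $h$.
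\end{proof}

\section{A trace inequality}\label{tracesec}

We begin with some spherical averages. Let $\xi$ and $\eta$ be independent and uniformly distributed on the unit sphere of $\bbC^q$. Write $\widehat y=y/|y|$. A standard complex Gaussian vector in $\bbC^k$ has mean length
\[
\gamma_k=\Gamma(k+\tfrac12)/\Gamma(k)\le\sqrt k .
\]
The sequence $\gamma_k/k$ decreases, its $k$th term being $\frac{2k-1}{2k}$ times the preceding one. Log-convexity of $\Gamma$ gives $\gamma_k\gamma_{k+1}\ge k$.

Let $P$ be an orthogonal projection of rank $k$, where $0<k<q$. The length and the direction of a Gaussian vector are independent, so $\bbE|P\xi|=\gamma_k/\gamma_q$ and $\bbE|P\xi||P^\perp\xi|=\gamma_k\gamma_{q-k}/q$. Invariance under the unitaries that commute with $P$ then gives
\begin{equation}\label{averages}
\bbE\big[\xi(\widehat{P\xi})^*\big]=\frac{\gamma_k}{k\gamma_q}P,\qquad
\bbE\big[|P^\perp\xi|\,\xi(\widehat{P\xi})^*\big]=\frac{\gamma_k\gamma_{q-k}}{kq}P .
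\end{equation}
When $P$ has rank $r$ we obtain, using Cauchy--Schwarz in the last step,
\begin{equation}\label{constant}
c(q,r)=\frac{q\gamma_r}{r\gamma_q}=\frac qr\,\bbE|P\xi|\le\sqrt{q/r}.
\end{equation}

Next we need a fact about spaces of matrices of bounded rank. The identities~\eqref{flanders} in its proof go back to Flanders~\cite{Fl} and to Atkinson and Lloyd~\cite{AL}, who used them for dimension bounds of a similar kind.

\begin{lemma}\label{trichotomy}
Let $1\le r<q$, and let $\cV\subseteq M_q$ be a linear space of matrices of rank at most $r$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There are subspaces of $\bbC^q$ of dimensions $q-r$ and $r-1$ such that every $X\in\cV$ maps the first into the second.
\item[(b)] The space of transposes of elements of $\cV$ satisfies \textup{(a)}.
\item[(c)] $\dim\cV\le\frac35qr$.
\end{enumerate}
\end{lemma}

\begin{proof}
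The statement is unchanged if $\cV$ is multiplied on either side by an invertible matrix. So we may assume that $X_0=I_s\oplus0$ is an element of maximal rank. Write $X\in\cV$ accordingly as
$\left[\begin{smallmatrix}A_X&B_X\\C_X&D_X\end{smallmatrix}\right]$.
For small $t$ the matrix $X_0+tX$ has rank $s$, so its Schur complement $tD_X-t^2C_X(I+tA_X)^{-1}B_X$ vanishes. Thus
\begin{equation}\label{flanders}
D_X=0,\qquad C_XB_X=0,\qquad C_XA_XB_X=0 .
\end{equation}
Suppose that (a) and (b) fail. Then $s=r$, the columns of the matrices $B_X$ together span $\bbC^r$, and so do the rows of the matrices $C_X$. Polarization gives $C_XB_Y=-C_YB_X$. It follows that $B_X=0$ if and only if $C_X=0$. Let $\cV_0$ be the space of such $X$, and put $d=\dim(\cV/\cV_0)$ and $k=q-r$.

We first bound $d$. Among the standard basis vectors $e$ of $\bbC^k$, choose one that maximizes $l=\dim\{B_Xe:X\in\cV\}$. Then $d\le kl$. The subspace $\{X:B_Xe=0\}$ has codimension $l$ in $\cV$. For $X$ in it, $C_XB_Ye=0$ for all $Y$, which confines $C_X$ to a space of dimension $k(r-l)$. Hence $d\le l+k(r-l)$. Adding the two bounds gives
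\begin{equation}\label{dbound}
2d\le kr+r .
\end{equation}

We now bound $\dim\cV_0$. Take a basis $X_1,X_2,\dots$ of $\cV$ with $X_1\notin\cV_0$. Go through the columns of $B_{X_1},B_{X_2},\dots$ in order, keeping each one that is independent of those already kept. This gives a basis of $\bbC^r$. Label a basis vector $i$ if it was taken from $B_{X_i}$. In the same way, select a labeled basis from the rows of the $C_{X_j}$.

Let $Z\in\cV_0$ and $a_{ji}=C_{X_j}A_ZB_{X_i}$. Applying~\eqref{flanders} to $X+Z$ and to $X$ gives $C_XA_ZB_X=0$ for all $X\in\cV$, so $a_{ji}=-a_{ij}$. Suppose that $\rho A_Zb=0$ whenever the basis row $\rho$ has a smaller label than the basis column $b$. We show by induction on $i+j$ that every $a_{ji}$ vanishes. By antisymmetry we may take $j<i$. Each entry of $a_{ji}$ is a combination of numbers $\rho A_Zb$ with labels $j'\le j$ and $i'\le i$. Such a number is zero by assumption if $(j',i')=(j,i)$, and otherwise it is an entry of $a_{j'i'}=0$. This completes the induction. Hence $A_Z=0$, and so $Z=0$.

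Therefore $\dim\cV_0$ is at most the number of pairs $(\rho,b)$ in which $\rho$ has the smaller label. By symmetry it is also at most the number in which $b$ has the smaller label. There are $r^2$ pairs, and in at least one of them both labels equal $1$. So $2\dim\cV_0\le r^2-1$. With~\eqref{dbound} this yields $2\dim\cV\le qr+r-1$. Since $5(r-1)\le r(r+1)\le qr$, we obtain (c).
\end{proof}

For a linear map $\Lambda$ on the Hilbert space $M_q$, let $\Tr\Lambda$ be its trace and $\norm\Lambda_{HS}$ its Hilbert--Schmidt norm.

\begin{thm}\label{trace}
Let $1\le r<q$, and let $\Lambda:M_q\to M_q$ be linear with $\rank\Lambda(X)\le r$ for all $X$. Then
\[
\frac{c(q,r)}{q^2}\,|\Tr\Lambda|\le\bbE\norm{\Lambda(\eta\xi^*)}_1 .
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{trichotomy} to the range $\cV$ of $\Lambda$.

In case (a) there are orthogonal projections $P$ and $E$, of ranks $r$ and $r-1$, with $XP^\perp=EXP^\perp$ for $X\in\cV$. Assume first that $r\ge2$. The vector
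\[
\eta'=|E^\perp\eta|\,\widehat{E\eta}-|E\eta|\,\widehat{E^\perp\eta}
\]
is a unit vector orthogonal to $\eta$. So for $0\le t\le1$ the random matrix
\[
U=\eta\,(\widehat{P\xi})^*+t\,\eta'\,(\widehat{P^\perp\xi})^*
\]
is a contraction. Define $\Xi(X)=\bbE[\inp XU\,\eta\xi^*]$. We have $\inp X{ab^*}\eta\xi^*=\eta a^*Xb\xi^*$. Independence and~\eqref{averages} therefore give, for $X\in\cV$,
\[
\Xi(X)=\frac1{q\gamma_q}\Big(\frac{\gamma_r}{r}XP+t\,\frac{\gamma_{r-1}}{r-1}\cdot\frac{\gamma_{q-r+1}\gamma_{q-r}}{q-r}\,XP^\perp\Big).
\]
Since $\gamma_{r-1}/(r-1)\ge\gamma_r/r$ and $\gamma_{q-r+1}\gamma_{q-r}\ge q-r$, some $t\in[0,1]$ makes the two coefficients equal. By~\eqref{constant}, $\Xi(X)=c(q,r)q^{-2}X$ on $\cV$. If $r=1$, then $XP^\perp=0$ on $\cV$, and $U=\eta(\widehat{P\xi})^*$ leads to the same conclusion. Hence
\[
\frac{c(q,r)}{q^2}\Tr\Lambda=\Tr(\Xi\Lambda)=\bbE\inp{\Lambda(\eta\xi^*)}{U},
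\]
and the inequality follows from $\norm U\le1$.

Case (b) reduces to (a). Indeed, $X\mapsto\Lambda(X^{\mathsf T})^{\mathsf T}$ has the same trace as $\Lambda$, and transposition preserves both the trace norm and the law of $\eta\xi^*$.

In case (c), let $g,g'$ be independent standard Gaussian vectors in $\bbC^q$. If $S$ is a linear map from $\bbC^q$ to a Hilbert space, with singular values $s_i$, then by convexity of the norm
\[
\bbE\norm{Sg}=\bbE\Big(\sum s_i^2|g_i|^2\Big)^{1/2}\ge\gamma_1\Big(\sum s_i^2\Big)^{1/2}.
\]
Use this for $g$ and then for $\overline{g'}$. As $\gamma_1^2=\pi/4$ and $\gamma_q^2\le q$, we get
\[
\frac\pi4\norm\Lambda_{HS}\le\bbE\norm{\Lambda(gg'^*)}_2\le q\,\bbE\norm{\Lambda(\eta\xi^*)}_1 .
\]
On the other hand $|\Tr\Lambda|\le(\dim\cV)^{1/2}\norm\Lambda_{HS}$. So~\eqref{constant} gives
\[
\frac{c(q,r)}{q^2}|\Tr\Lambda|\le\frac{\sqrt{3/5}}{q}\norm\Lambda_{HS}.
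\]
Since $\sqrt{3/5}<0.78<\pi/4$, the proof is complete.
\end{proof}

We shall several times replace a probability measure on a compact metric space by finitely supported probability measures that converge to it \wk. The integrals then converge uniformly over any bounded equicontinuous family of functions.

\section{A matrix interpolation theorem for subalgebras of $H^\infty$}\label{main}

\subsection{The existence of solutions}
We first treat $r=q$ by the usual duality method; compare~\cite{RW,DH}.

\begin{prop}\label{full}
If $Q_G\ge0$ for all outer $G\in M_q(H^2)$, then there is a solution of norm at most $\alpha$.
\end{prop}

\begin{proof}
We may replace $\ell^2$ by a finite-dimensional subspace $\bbC^p$ containing the $v_j$. Let $\mathcal S\subseteq M_{p,q}(\cA)$ be the set of solutions. We claim that $\mathcal S$ is nonempty and that
\begin{equation}\label{weighted}
\inf_{F\in\mathcal S}\norm{FG}\le\alpha\norm G\quad\text{for every outer }G\in M_q(H^2),
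\end{equation}
where the norms are those of $H^2$.

Lemma~\ref{douglas}, with $h=G$, provides $u\in\bbC^p\otimes\cH_G$ with $\norm u\le\alpha\norm G$ and $Vu=(w_j^*G(x_j))_j$. The operator $V$ has finite rank. So it maps the dense subspace $M_{p,q}(\cA)G$ onto its whole range, and it has a bounded right inverse from that range into this subspace. We can therefore approximate $u$ by elements $FG$ with $V(FG)=Vu$. Each $G(x_j)$ is invertible, so these $F$ lie in $\mathcal S$. This proves the claim.

Write $\mathcal S=F_0+\mathcal J$, where $\mathcal J$ is the \wk-closed space of solutions of the homogeneous problem. The least norm in $\mathcal S$ is attained, and it equals the supremum of $|\int\inp{F_0}\Theta|$ over all $\Theta\in L^1(\bbT;M_{p,q})$ that annihilate $\mathcal J$ and satisfy $\int\norm\Theta_1\le1$.

Fix such a $\Theta$ and $\eps>0$. By the Wiener--Masani theorem~\cite{WM}, a positive integrable matrix function with integrable log-determinant has the form $GG^*$ with $G$ outer. So we may write $|\Theta|+\eps I=GG^*$, where $|\Theta|=(\Theta^*\Theta)^{1/2}$. Polar decomposition gives, almost everywhere,
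\[
|\inp F\Theta|\le\norm{F|\Theta|^{1/2}}_2\norm{|\Theta|^{1/2}}_2\le\norm{FG}_2\norm G_2 .
\]
The integral $\int\inp F\Theta$ is the same for all $F\in\mathcal S$. By~\eqref{weighted} its modulus is at most $\alpha\norm G^2\le\alpha(1+q\eps)$. Let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{interp}}
We solve every compression of the problem to $r$ columns, and then average.

\begin{proof}[Proof of Theorem~\ref{interp}]
It remains to prove the converse when $r<q$. Let $P$ be an orthogonal projection of rank $r$ on $\bbC^q$. Since $[\inp{Pw_j}{Pw_i}]\le[\inp{w_j}{w_i}]$, the Schur product theorem shows that the matrices $Q_G$ stay positive when each $w_j$ is replaced by $Pw_j$. Apply Proposition~\ref{full} on the range of $P$. We obtain $F_P\in M_{\infty,q}(\cA)$ with
\[
F_P=F_PP,\qquad\norm{F_P}_\infty\le\alpha,\qquad v_j^*F_P(x_j)=w_j^*P .
\]
Let $\mu_k$ be finitely supported probability measures on the projections of rank $r$ that converge to the unitarily invariant one. Then $D_k=\int P\,d\mu_k\to\frac rqI$. For large $k$ the function
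\[
F_k=\Big(\int F_P\,d\mu_k\Big)D_k^{-1}
\]
is thus a solution. For $z\in\bbD$ and a unit vector $y$,
\[
\Big|\int F_P(z)y\,d\mu_k\Big|\le\alpha\int|Py|\,d\mu_k\longrightarrow\alpha\gamma_r/\gamma_q,
\]
uniformly in $y$. By~\eqref{constant}, $\limsup_k\norm{F_k}_\infty\le c(q,r)\alpha$. An entrywise \wk\ cluster point of $(F_k)$ is the required solution.
\end{proof}

\subsection{The Toeplitz corona problem}

\begin{proof}[Proof of Corollary~\ref{corona}(1)]
We argue as in~\cite[Proposition 4.2]{RW}. By hypothesis each $h\in\bbC^q\otimes\cH_G$ has the form $\Phi u$ with $\norm u\le\norm h/\delta$. Let $Y\subseteq\bbD$ be finite, and consider the data $v=\Phi(x)^*e_k$, $w=e_k$ for $x\in Y$ and $1\le k\le q$. Lemma~\ref{douglas} gives $Q_G\ge0$ with $\alpha=1/\delta$. Theorem~\ref{interp} now provides $\Psi_Y$, of norm at most $c(q,r)/\delta$, with $\Phi\Psi_Y=I$ on $Y$. Take an entrywise \wk\ cluster point of the net $(\Psi_Y)$.
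\end{proof}

\subsection{An example}
For the kernels $K_G$, rows behave quite differently from columns.

\begin{prop}\label{row}
The constant in Theorem~\ref{interp} is best possible even if $\cA$ has finite codimension in $H^\infty$, there are $q+1$ distinct nodes, and $v_j=e_1$ for all $j$.
\end{prop}

\begin{proof}
Let $r<q$, $\kappa>q/c(q,r)$ and $\eps>0$. If $P$ is an orthogonal projection of rank $r$ and $X\in M_q$, then~\eqref{averages} and~\eqref{constant} give
\[
\frac{c(q,r)}q|\inp PX|=\big|\bbE\inp{X^*\xi}{\widehat{P\xi}}\big|\le\bbE|X^*\xi| .
\]
Hence there are unit vectors $\xi_1,\dots,\xi_m$ spanning $\bbC^q$, and positive weights $\mu_s$ with sum $1$, such that $|\inp PX|\le\kappa\sum_s\mu_s|X^*\xi_s|$ for all such $P$ and $X$. By the Hahn--Banach theorem, for each $P$ there are rows $U_{P,s}$ of length at most $1$ with
\begin{equation}\label{rowid}
\kappa\sum_s\mu_s\xi_sU_{P,s}=P .
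\end{equation}

Choose distinct points $a_1,\dots,a_m,b_1,\dots,b_q\in\bbD$ so that any rows of length at most $1$ can be interpolated there by an element of $M_{1,q}(H^\infty)$ of norm at most $1+\eps$. By the classical Pick theorem this holds once the normalized Szeg\H o kernels at these points are nearly orthogonal. Let $B$ be the Blaschke product with these zeros, and put
\[
\cE=\Big\{f\in H^\infty:f(b_j)=\kappa\sum_s\mu_s\inp{\xi_s}{e_j}f(a_s),\ 1\le j\le q\Big\},\qquad\cA=\bbC+B\cE .
\]
Since $BH^\infty\subseteq\cE$, this is a \wk-closed algebra of finite codimension.

Choose $f_P\in M_{1,q}(H^\infty)$ of norm at most $1+\eps$ with $f_P(a_s)=U_{P,s}$ and $f_P(b_j)=e_j^*$. By~\eqref{rowid} the entries of $f_PP$ lie in $\cE$. Let $0<|x_j-b_j|<\tau$, with $\tau$ small. As the $\xi_s$ span, $\cE$ contains functions $\phi_i$ with $\phi_i(b_j)=\delta_{ij}$. Add to $f_P$ a combination of the $\phi_i$ with row coefficients of size $O(\tau)$, uniformly in $P$. In this way we arrange that $f_P(x_j)=e_j^*$ and $\norm{f_P}_\infty\le1+2\eps$, while $f_PP$ still has entries in $\cE$.

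Consider the problem $F(a_1)=0$, $F(x_j)=B(x_j)e_j^*$ for a row $F$. An element of $M_{q,r}(\cA)G$ has the form $h=(h_0+Bh_1)G$, with $h_0$ a constant $q\times r$ matrix and $h_1$ bounded. Choose $P$ with $Ph_0=h_0$. Then
\[
u=Bf_Ph=B(f_PPh_0+Bf_Ph_1)G\in M_{1,r}(\cA)G .
\]
So Lemma~\ref{douglas} gives $Q_G\ge0$ with $\alpha=1+2\eps$.

On the other hand, every solution is $Bf$, where $f$ has entries in $\cE$ and $f(x_j)=e_j^*$. Since $\sum_jf(b_j)e_j=\kappa\sum_s\mu_sf(a_s)\xi_s$, we have
\[
q=\sum_jf(x_j)e_j\le(\kappa+O(\tau))\norm f_\infty=(\kappa+O(\tau))\norm{Bf}_\infty .
\]
Let $\tau\to0$, then $\eps\to0$ and $\kappa\to q/c(q,r)$.
\end{proof}

\section{Applications of Theorem~\ref{trace}: optimality on Riemann surfaces}\label{surfaces}

\subsection{A linear problem}
We first build an example for linear maps on $\ell^1_m$, the space $\bbC^m$ with the $\ell^1$ norm. A linear map $L:\ell^1_m\to M_q$ has norm $\max_s\norm{Le_s}$.

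\begin{prop}\label{linear}
Let $1\le r<q$ and $0<c<c(q,r)$. There are linearly independent vectors $y_1,\dots,y_n\in\ell^1_m$, with $n\ge2$, and matrices $W_1,\dots,W_n\in M_q$ such that:
\begin{enumerate}
\item if $T_1,\dots,T_n\in M_q$ have rank at most $r$, then
\[
\Big|\sum_j\inp{T_j}{W_j}\Big|\le\max_{\norm L\le1}\Big|\sum_j\inp{T_j}{Ly_j}\Big| ;
\]
\item every linear $L$ with $Ly_j=W_j$ for all $j$ has $\norm L\ge c$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $S_1,\dots,S_n\in M_q$ so that no nonzero polynomial of degree at most $r+1$ on $M_q$ vanishes at all of them. They span $M_q$, so there are linear functionals $a_j$ with $X=\sum_ja_j(X)S_j$ for all $X$. For $T=(T_1,\dots,T_n)$ define
\[
\Lambda_T(X)=\sum_ja_j(X)T_j,\qquad\varphi(T)=\frac c{q^2}\Tr\Lambda_T,\qquad\rho(T)=\sum_j\norm{T_j-\Lambda_T(S_j)}_1 .
\]
Let $\mu_k$ be finitely supported probability measures, on the rank one matrices of norm one, that converge to the law of $\eta\xi^*$. Put
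\[
\nu_k(T)=\int\norm{\Lambda_T(\omega)}_1\,d\mu_k(\omega)+k\rho(T).
\]
We claim that for some $k$,
\begin{equation}\label{strict}
|\varphi(T)|<\nu_k(T)\quad\text{whenever }T\ne0\text{ and }\rank T_j\le r\text{ for all }j .
\end{equation}

If not, normalize a counterexample for each $k$ and pass to a convergent subsequence. The limit $T$ is nonzero, has $\rank T_j\le r$, and satisfies $\rho(T)=0$ and $\bbE\norm{\Lambda_T(\eta\xi^*)}_1\le|\varphi(T)|$. Since $\Lambda_T(S_j)=T_j$, the map $\Lambda_T$ is nonzero. Moreover, the minors of order $r+1$ of $\Lambda_T(X)$ vanish at every $S_j$, and hence identically. Theorem~\ref{trace} now gives
\[
0<\bbE\norm{\Lambda_T(\eta\xi^*)}_1\le|\varphi(T)|\le\frac c{c(q,r)}\,\bbE\norm{\Lambda_T(\eta\xi^*)}_1,
\]
which is impossible.

Fix $k$ as in~\eqref{strict}. The function $\nu_k$ is a finite sum of trace norms of scalar combinations of the $T_j$. So there are $m$ and vectors $y_j\in\bbC^m$ with
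\[
\nu_k(T)=\sum_{s=1}^m\Big\lVert\sum_j\overline{y_j(s)}\,T_j\Big\rVert_1=\max_{\norm L\le1}\Big|\sum_j\inp{T_j}{Ly_j}\Big| .
\]
Applying~\eqref{strict} with all $T_j$ multiples of one rank one matrix shows that the $y_j$ are linearly independent. Define $W_j$ by $\varphi(T)=\sum_j\inp{T_j}{W_j}$. Then~\eqref{strict} gives (1). For $S=(S_j)$ the map $\Lambda_S$ is the identity, so $\varphi(S)=c$ and $\nu_k(S)=1$. If $Ly_j=W_j$ for all $j$, then $c=\sum_j\inp{S_j}{Ly_j}\le\norm L$.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}
We pass an algebraic curve through the points $y_j$. On a large piece of that curve, interpolants of small norm are forced to be almost linear.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose $c<c_1<c(q,r)$ and apply Proposition~\ref{linear} with $c_1$. Put $y_0=0$ and $W_0=0$. Embed $\bbC^m$ in $\bbP^m$ by $z\mapsto[1:z]$, and let $H$ be the hyperplane at infinity. Let $Z$ consist of the points $x_j=[1:y_j]$, $0\le j\le n$, and $[0:e_s]$, $1\le s\le m$.

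For large $d$, the forms of degree $d$ that vanish on $Z$ have no other common zero, and their differentials at the points of $Z$ can be prescribed freely. Hence $m-1$ general such forms cut out a smooth curve $\Sigma\supseteq Z$ that meets $H$ transversally. Away from $Z$ this is Bertini's theorem, applied on $\bbP^m$ and on $H$. At $Z$ it follows from the freedom in the differentials. A smooth complete intersection of positive dimension is connected, and every section of $\mathcal O(1)$ on it is the restriction of a linear form~\cite[Exercise III.5.5]{Ha}. Thus $\Sigma$ is a compact Riemann surface with the following property.
\begin{enumerate}
\item[($*$)] A holomorphic function on $\Sigma\setminus H$ with at most simple poles on $\Sigma\cap H$ is the restriction of an affine function of $z$.
\end{enumerate}

At each $a\in\Sigma\cap H$, transversality lets us choose a local coordinate $\zeta$ in which
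\[
z=u_a/\zeta+O(1),\qquad\norm{u_a}_{\ell^1}=1,
\]
with $u_a=e_s$ when $a=[0:e_s]$. Fix $\rho>0$ so that the closed coordinate disks $|\zeta|\le\rho$ are disjoint and contain no $x_j$. For $0<\eps\le\rho$, let $R_\eps$ be the complement in $\Sigma$ of the disks $|\zeta|\le\eps$. It is a finite Riemann surface. Let $N^\eps$ and $N_r^\eps$ be the quantities of Section~\ref{tangent} for $H^\infty(R_\eps)$ and the nodes $x_j$.

A linear contraction $L:\ell^1_m\to M_q$ restricts to a function on $R_\eps$ of norm at most $\sup_{R_\eps}\norm z_{\ell^1}=\eps^{-1}+O(1)$. Since $W_0=Ly_0=0$, Proposition~\ref{linear}(1) gives
\begin{equation}\label{upper}
N_r^\eps(W)\le\eps^{-1}+O(1).
\end{equation}
We claim that
\begin{equation}\label{lower}
\liminf_{\eps\to0}\eps N^\eps(W)\ge c_1 .
\end{equation}

Otherwise there are $c_2<c_1$ and, along a sequence $\eps\to0$, interpolants $F_\eps$ on $R_\eps$ with $\norm{F_\eps}_\infty\le c_2/\eps$. Expand $F_\eps$ in a Laurent series on the annulus $\eps<|\zeta|\le\rho$ at $a$. For $k\ge1$ the coefficient of $\zeta^{-k}$ has norm at most $c_2\eps^{k-1}$. So the principal part is $U_{a,\eps}/\zeta+O(\eps)$, locally uniformly for $\zeta\neq0$, with $\norm{U_{a,\eps}}\le c_2$. Let $M_\eps$ be the maximum of $\norm{F_\eps}$ on $\overline{R_\rho}$. By the maximum principle the regular part is bounded by $M_\eps+O(1)$ on $|\zeta|\le\rho$. Consequently $\norm{F_\eps}\le M_\eps+O(1)$ on each compact subset of $\Sigma\setminus H$.

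If $M_\eps$ were unbounded, a subsequence of $F_\eps/M_\eps$ would converge locally uniformly to a bounded holomorphic function on $\Sigma\setminus H$. That function would be constant, would vanish at $x_0$, and would have maximum norm $1$ on $\overline{R_\rho}$. This is impossible, so $M_\eps$ is bounded.

A subsequence of $F_\eps$ therefore converges to a function $F$ with $F(x_j)=W_j$, and with $F=U_a/\zeta+O(1)$ at each $a$, where $\norm{U_a}\le c_2$. By ($*$) and $F(x_0)=0$, the function $F$ is the restriction of a linear map $L$. Comparing poles at $a=[0:e_s]$ gives $Le_s=U_a$. Thus $\norm L\le c_2$ and $Ly_j=W_j$, contrary to Proposition~\ref{linear}(2). This proves~\eqref{lower}.

Take $R=R_\eps$ with $\eps$ small. By~\eqref{upper} and~\eqref{lower} we can rescale $W$ so that
\begin{equation}\label{gap}
N_r(W)<1,\qquad N(W)>c .
\end{equation}
Lemma~\ref{lowrank} completes the proof.
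\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{corona}(2)]
For $r=q$ take $\Phi=[\,I\ \ 0\,]$. For $r<q$ keep the surface and data just constructed, let $\cA=H^\infty(R)$, and identify each $x_j$ with one of its preimages in $\bbD$. The conditions~\eqref{gap} are open, so we may assume that each $W_j$ is invertible. Fix $\alpha$ with $N_r(W)<\alpha<1$.

Choose $\phi_j\in\cA$ with $\phi_j(x_i)=\delta_{ij}$, and put $\Phi_0=\sum_j\phi_jW_j^{-1}$. By the Weierstrass theorem for open Riemann surfaces, there is a holomorphic function $b$ on $\Sigma\setminus H$ with simple zeros at the nodes and no other zeros. Then $\cA=b\cA+\sum_j\bbC\phi_j$. Also $\beta=\min_{\partial R}|b|$ is positive. The boundary values of the covering map lie in $\partial R$ almost everywhere, so $|b|\ge\beta$ almost everywhere on $\bbT$.

It follows that $b\cH_G+\sum_j\phi_jM_{1,r}G$ is closed. It is also dense in $\cH_G$, and so equals $\cH_G$. As each $G(x_j)$ is invertible, every element of $\cH_G$ that vanishes at the nodes lies in $b\cH_G$.

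Let $h\in\bbC^q\otimes\cH_G$. By Lemmas~\ref{lowrank} and~\ref{douglas} there is $u\in\bbC^q\otimes\cH_G$ with $\norm u\le\alpha\norm h$ and $u(x_j)=W_jh(x_j)$. Then $h-\Phi_0u$ vanishes at the nodes. So it equals $bu'$, where $u'\in\bbC^q\otimes\cH_G$ and $\norm{u'}\le C\norm h$. The constant $C=(1+\norm{\Phi_0}_\infty)/\beta$ does not depend on $G$.

Choose $t>0$ with $\alpha^2+C^2/t^2\le1$, and put $\Phi=[\,\Phi_0\ \ tbI\,]$. Then $\Phi$ maps the column $(u,u'/t)$, whose norm is at most $\norm h$, to $h$. Hence $M_{\Phi,G}M_{\Phi,G}^*\ge I$ for every outer $G\in M_r(H^2)$. But if $\Phi\Psi=I$, the upper block of $\Psi$ takes the value $W_j$ at $x_j$, so $\norm\Psi_\infty\ge N(W)>c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{single}]
Let $\cA_1,\cA_2,\ldots\subseteq H^\infty$ be algebras given by Theorem~\ref{sharp}, one for each triple $(q,r,c)$ with $c$ rational. For each $i$, let $(d_{i,l})_l$ be a dense sequence in $\bbD$ that contains the nodes of the $i$th example. There are distinct points $a_{i,l}\in\bbD$ and holomorphic maps $\psi_i:\bbD\to\bbD$ with
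\[
\psi_i(a_{i,l})=d_{i,l},\qquad\psi_i(a_{k,l})=0\quad(k\ne i).
\]
To see this, choose the points one at a time. At each stage the classical Pick matrices of the problems for the $\psi_i$ form a finite set. They all remain positive definite if the new point is close enough to $\bbT$, because its normalized Szeg\H o kernel is then nearly orthogonal to the earlier ones. The theorems of Pick and Montel give the maps $\psi_i$.

Let $\cA$ consist of those $f\in H^\infty$ such that, for each $i$, there is $f_i\in\cA_i$ with $f(a_{i,l})=f_i(d_{i,l})$ for all $l$. This is a unital algebra. By density, $f\mapsto f_i$ is contractive at every matrix size. It follows that the unit ball of $\cA$ is closed under pointwise limits, so $\cA$ is \wk-closed by the Krein--\v Smulian theorem.

If $F\in M_q(\cA_i)$, then $F\circ\psi_i\in M_q(\cA)$, because it is constant on $(a_{k,l})_l$ for each $k\neq i$. So the unit balls of $M_q(\cA)$ and $M_q(\cA_i)$ produce the same tuples of values at corresponding nodes. The admissible kernels and the least norms of interpolants therefore agree. Finally, $c(q,r)\to\infty$ as $q\to\infty$ with $r$ fixed.
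\end{proof}

Two questions are not settled here. Our surfaces are not planar, and we do not know the best constant for multiply connected plane domains. For algebras of multipliers on complete Pick spaces, the theorem of~\cite{HR}, applied column by column, gives the factor $\sqrt q$ when $r=1$. Theorem~\ref{sharp} shows that the best constant for that larger class is at least $c(q,1)\ge\frac12\sqrt{\pi q}$, but we have not found its exact value.

\end{document}
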